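# Gilmer's union-closed theorem from ln t ≤ t − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer proved that if $A,B$ are i.i.d. random subsets of $[n]$ that contain each element with probability at most $0.01$, then $H(A\cup B)\ge 1.26\,H(A)$. We prove this, with $1.32$ in place of $1.26$, by an argument whose analytic part is a three-line application of $\ln t\le t-1$. It needs no case analysis, differentiation, optimization or numerical evaluation, and it gives the constant $1/4$ for the union-closed sets conjecture. In a supplement we recover the known constant $(3-\sqrt5)/2$ by a short convexity argument.

## 1. Introduction

We write $H$ for Shannon entropy and
$$h(x)=-x\ln x-(1-x)\ln(1-x),\qquad h(0)=h(1)=0,$$
for the binary entropy function. Logarithms are natural; the base does not affect the theorems. Let $\varphi=(1+\sqrt5)/2$.

Frankl's conjecture says that a finite union-closed family with a nonempty member has an element lying in at least half of its sets. Gilmer obtained the first constant fraction, $0.01$, from the following theorem.

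**Gilmer's theorem [6, Theorem 1].** *Let $A,B$ be independent samples from a distribution on subsets of $[n]$, with $\Pr[i\in A]\le 0.01$ for all $i$. Then $H(A\cup B)\ge1.26\,H(A)$.*

### Known results

Alweiss, Huang and Sellke [1], Chase and Lovett [4], Pebody [9] and Sawin [11] raised the fraction to $(3-\sqrt5)/2\approx0.38197$. Sawin also found the optimal entropy ratio for every bound on the marginals. Under Gilmer's hypothesis it is about $1.74$.

Dependent couplings give slightly larger fractions; see Sawin [11], Yu [12], Cambie [3], Liu [8], and Costa and Sadhu [5]. The largest value I know of is $0.38288525$, in a computer-assisted preprint of Jiang [7].

### Known proofs

These proofs use Gilmer's short chain-rule reduction to one coordinate. The difficulty lies in the resulting inequality for $h$.

Gilmer splits the conditional probabilities at $0.1$, applies Markov's inequality, and treats three cases. One case relies on a one-variable minimization and a numerical evaluation. The proofs in [1, 11] optimize over probability measures.

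The simplest proof I know of combines Chase and Lovett [4] with Boppana [2]. It rests on the pointwise inequality
$$h(xy)\ge\frac{\varphi}{2}\bigl(xh(y)+yh(x)\bigr),\qquad x,y\in[0,1],\tag{1}$$
which is proved in three stages.

1. Extend $h(xy)/(xh(y)+yh(x))$ continuously to the closed square and show that its minimum is interior.
2. Use the stationarity equations and a monotonicity argument to put the minimum on the diagonal.
3. Prove $h(x^2)\ge\varphi xh(x)$ by computing a third derivative, counting the roots of a cubic, and applying Rolle's theorem three times with multiplicities.

Samotij's 2026 survey [10, §6] sketches the entropy argument while "leaving out a key technical inequality whose proof requires some nontrivial calculus."

### What is new

The main contribution is the proof of Lemma 2 below. It shows that (1), with $2/3$ in place of $\varphi/2$, follows directly from $\ln t\le t-1$. All three stages above then become unnecessary, and the result is still stronger than Gilmer's theorem.

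**Theorem 1.** *Let $u\in[0,1]$. Let $A,B$ be independent random subsets of $[n]$ with $\Pr[i\in A]\le u$ and $\Pr[i\in B]\le u$ for all $i$. Then*
$$H(A\cup B)\ge\tfrac23(1-u)\bigl(H(A)+H(B)\bigr).$$

For identically distributed $A,B$ and $u=0.01$, this gives
$$H(A\cup B)\ge1.32\,H(A)\ge1.26\,H(A).$$

Section 2 contains the whole proof. The passage from the lemma to the theorem is Gilmer's argument, in the form given by Chase and Lovett. Section 3, which is not needed for Theorem 1, gives a short proof of (1) itself. To my knowledge, the proof of Lemma 2 and the convexity argument in Section 3 are new. I claim no improvement of the best known constants.

## 2. The proof

**Lemma 2.** *For all $x,y\in[0,1]$,*
$$h(xy)\ge\tfrac23\bigl(xh(y)+yh(x)\bigr).$$

*Proof.* By continuity, assume $0<x,y<1$. Put $p=1-x$, $q=1-y$ and
$$r=1-xy=py+qx+pq.$$
In $xh(y)+yh(x)-h(xy)$ the terms in $\ln x$ and $\ln y$ cancel, leaving $r\ln r-py\ln p-qx\ln q$. Therefore, by $\ln t\le t-1$,
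$$
\begin{aligned}
xh(y)+yh(x)-h(xy)&=py\ln\frac rp+qx\ln\frac rq+pq\ln r\\
&\le y(r-p)+x(r-q)+pq(r-1)\\
&=r(x+y+pq-1)=rxy.
\end{aligned}
$$
The same inequality gives $-\ln(xy)\ge r$ and $-\ln r\ge xy$, so
$$h(xy)=-xy\ln(xy)-r\ln r\ge2rxy.$$
Hence $xh(y)+yh(x)\le h(xy)+rxy\le\frac32h(xy)$. ∎

The decomposition $r=py+qx+pq$ lists the three ways an element can belong to a union: it lies in the first set only, in the second only, or in both.

*Proof of Theorem 1.* Let $C=A\cup B$. Write $A_i$ for the indicator of $i\in A$ and $A_{<i}=(A_1,\dots,A_{i-1})$, and likewise for $B$ and $C$. Fix $i$ and define the random variables
$$X=\Pr[A_i=0\mid A_{<i}],\qquad Y=\Pr[B_i=0\mid B_{<i}].$$
They are independent, each has mean at least $1-u$, and
$$\mathbb E\,h(X)=H(A_i\mid A_{<i}),\qquad \mathbb E\,h(Y)=H(B_i\mid B_{<i}).$$

Given $(A_{<i},B_{<i})$, the probability that $C_i=0$ is $XY$. The pair $(A_{<i},B_{<i})$ determines $C_{<i}$, and further conditioning cannot increase entropy. Together with Lemma 2 and independence, this gives
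$$
\begin{aligned}
H(C_i\mid C_{<i})&\ge H(C_i\mid A_{<i},B_{<i})=\mathbb E\,h(XY)\\
&\ge\tfrac23\bigl(\mathbb EY\cdot\mathbb E\,h(X)+\mathbb EX\cdot\mathbb E\,h(Y)\bigr)\\
&\ge\tfrac23(1-u)\bigl(H(A_i\mid A_{<i})+H(B_i\mid B_{<i})\bigr).
\end{aligned}
$$
Sum over $i$ and apply the chain rule to $A$, $B$ and $C$. ∎

This completes the proof of Gilmer's theorem. His combinatorial consequence [6, Theorem 2] follows as usual, with $1/4$ in place of $0.01$.

**Corollary 3.** *If $\mathcal F\subseteq2^{[n]}$ is union-closed and has a nonempty member, then some element lies in at least a quarter of the sets of $\mathcal F$.*

*Proof.* This is clear if $|\mathcal F|=1$. Otherwise let $A,B$ be independent and uniform on $\mathcal F$, and let $u=\max_i\Pr[i\in A]$. Since $A\cup B$ takes values in $\mathcal F$,
$$\ln|\mathcal F|\ge H(A\cup B)\ge\tfrac43(1-u)\ln|\mathcal F|.$$
Thus $u\ge1/4$. ∎

## 3. Supplement: the golden-ratio constant

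The proof of Lemma 2 bounds the quantity
$$\Delta(x,y)=xh(y)+yh(x)-h(xy).$$
Expanding it in a power series instead gives the Chase–Lovett inequality (1), without locating a minimizer or counting roots.

*Proof of (1).* By continuity, assume $0<x,y<1$. We use the identity $2-\varphi^{-2}=\varphi$ and the series
$$-\frac{\ln(1-x)}{x}=\sum_{k\ge0}\frac{x^k}{k+1}.\tag{2}$$

**Step 1: the diagonal.** We first prove
$$\Delta(x,x)\le\varphi^{-2}\,xh(x),\tag{3}$$
which is Boppana's inequality rearranged. Expanding the definition and then the logarithms gives
$$
\begin{aligned}
\Delta(x,x)&=(1-x)\bigl[(1+x)\ln(1+x)+(1-x)\ln(1-x)\bigr]\\
&=x^2(1-x)\sum_{j\ge0}\frac{x^{2j}}{(j+1)(2j+1)}.
\end{aligned}
$$
Using (2) at $x$ and at $1-x$, we obtain
$$
F(x):=\frac{xh(x)-\varphi^2\Delta(x,x)}{x^2(1-x)}
=\sum_{k\ge0}\frac{x^k+(1-x)^k}{k+1}-\varphi^2\sum_{j\ge0}\frac{x^{2j}}{(j+1)(2j+1)}.
$$

The function $F$ is convex on $(0,1)$ because $\varphi^2<3$. Indeed, the terms with $k\le2$ and those with $j\le1$ together form a quadratic with leading coefficient $2/3-\varphi^2/6>0$. Each negative term with $j\ge2$ is absorbed by the term $x^{2j}/(2j+1)$ of the first sum. So $F$ is a convex quadratic plus a nonnegative combination of the convex functions $x^k$ and $(1-x)^k$.

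The numerator of $F$ equals $\varphi^2g(x)$, where $g(x)=h(x^2)-\varphi xh(x)$. Let $a=1/\varphi$, so that $a^2=1-a$. Since $h'(x)=\ln\frac{1-x}{x}$, we have
$$h(a^2)=h(a)=-a(1+2a)\ln a,\qquad h'(a)=-h'(a^2)=\ln a.$$
Hence $g(a)=0$ and
$$g'(a)=2ah'(a^2)-\varphi h(a)-h'(a)=\bigl(-2a+(1+2a)-1\bigr)\ln a=0.$$
Thus $F(a)=F'(a)=0$. By convexity $F\ge0$, which is (3).

**Step 2: two variables.** From (2) and $\sum_{k\ge1}\frac1{k(k+1)}=1$ we get the following expansion, which also appears in [7]:
$$\frac{h(x)}x=-\ln x+\sum_{k\ge1}\frac{1-x^k}{k(k+1)}.$$
Consequently,
$$\frac{\Delta(x,y)}{xy}=\frac{h(x)}x+\frac{h(y)}y-\frac{h(xy)}{xy}=\sum_{k\ge1}\frac{(1-x^k)(1-y^k)}{k(k+1)}.$$
Apply $st\le(s^2+t^2)/2$ to each term, and then (3):
$$\frac{\Delta(x,y)}{xy}\le\frac12\left(\frac{\Delta(x,x)}{x^2}+\frac{\Delta(y,y)}{y^2}\right)\le\frac{\varphi^{-2}}2\left(\frac{h(x)}x+\frac{h(y)}y\right).$$
Multiplying by $xy$ and using $1-\varphi^{-2}/2=\varphi/2$ gives (1). ∎

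With (1) in place of Lemma 2, the proof of Theorem 1 yields the bound of [4],
$$H(A\cup B)\ge\frac\varphi2(1-u)\bigl(H(A)+H(B)\bigr).$$
The fraction in Corollary 3 then becomes $1-1/\varphi=(3-\sqrt5)/2$.
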